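\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\newcommand{\Oba}{\overline{\Omega}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title[H-quasiconvex envelope via segment barriers]{Horizontally quasiconvex envelope\\ in the Heisenberg group via segment barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of Kijowski, Liu and Zhou, which states that an iteration of nonlocal Hamilton-Jacobi equations converges uniformly to the horizontally quasiconvex envelope of a continuous function in the Heisenberg group. We construct an explicit supersolution that is constant away from one horizontal segment. It shows that each step of the iteration at least halves the height by which the function exceeds its larger endpoint value on the segment, and the convergence follows at once. The proof is self-contained and includes the existence and uniqueness of the iterates. An error estimate is also obtained.
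\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}
The first Heisenberg group $\H$ is the space $\R^3$ with the product
\[
(x,y,z)\cdot(x',y',z')=\Big(x+x',\ y+y',\ z+z'+\frac12(xy'-x'y)\Big).
\]
The horizontal gradient of a function $\varphi$ is $\nabla_H\varphi=(X_1\varphi,X_2\varphi)$, where $X_1=\partial_x-\frac y2\partial_z$ and $X_2=\partial_y+\frac x2\partial_z$ are left invariant. Let $\H_0=\{(x,y,0):x,y\in\R\}$, which we identify with $\R^2$. A horizontal segment is a set of the form
\[
[a,b]=\{a\cdot th:\ 0\le t\le1\},\qquad a\in\H,\quad h\in\H_0,\quad b=a\cdot h.
\]

Testing convexity only on horizontal segments leads to the h-convex sets of \cite{DGN} and the h-quasiconvex functions of \cite{SY,CCP}. The greatest h-quasiconvex function below a given function $f$ is its h-quasiconvex envelope $Q(f)$. In the Euclidean space, Barron, Goebel and Jensen \cite{BGJ} proposed to construct the quasiconvex envelope by solving a sequence of nonlocal first-order equations. Kijowski, Liu and Zhou \cite{KLZ} carried this out in $\H$ and applied it to h-convex hulls. A second-order approach to h-quasiconvexity was later developed in \cite{KLZZ}. Our purpose is to give a simpler proof of the main theorem of \cite{KLZ}.

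\subsection{Main results}
Let $\Omega\subset\H$ be a bounded h-convex domain, and let $f\in C(\Oba)$ satisfy
\beq\label{data}
f=K\quad\text{on $\partial\Omega$},\qquad f\le K\quad\text{in $\Oba$}
\eeq
for some $K\in\R$. Starting from $u_0=f$, the scheme is
\beq\label{scheme}
u_n+H(p,u_n,\nabla_Hu_n)=u_{n-1}\quad\text{in $\Omega$},\qquad n=1,2,\ldots,
\eeq
with the nonlocal Hamiltonian
\[
H(p,u,\zeta)=\sup\{\la\zeta,h\ra:\ h\in\H_0,\ p\cdot h\in\Omega,\ u(p\cdot h)<u(p)\}.
\]
Solutions are understood in the viscosity sense of \cite{KLZ}, recalled in Definition \ref{def sol}. The result below is \cite[Theorem 1.1]{KLZ}, together with the well-posedness that its statement presupposes.

\begin{thm}[Convergence of the scheme]\label{thm main}
Let $\Omega\subset\H$ be a bounded h-convex domain and let $f\in C(\Oba)$ satisfy \eqref{data}. Set $u_0=f$. Then for each $n\ge1$ there is a unique solution $u_n\in C(\Oba)$ of \eqref{scheme} with $u_n=K$ on $\partial\Omega$ and $u_n\le K$ in $\Oba$. The envelope $Q(f)$, extended by $K$ to $\partial\Omega$, is continuous in $\Oba$, and $u_n\to Q(f)$ uniformly in $\Oba$ as $n\to\infty$.
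\end{thm}

In \cite{KLZ}, the limit of $u_n$ is identified by a stability argument for relaxed limits, combined with a viscosity characterization of upper semicontinuous h-quasiconvex functions. We replace both by one inequality: on every horizontal segment $[a,b]\subset\Omega$,
\beq\label{halving intro}
\max_{[a,b]}u_n\le\frac12\max_{[a,b]}u_{n-1}+\frac12\max\{u_{n-1}(a),u_{n-1}(b)\}.
\eeq
Letting $n\to\infty$ in \eqref{halving intro} gives exactly the inequality that defines h-quasiconvexity. To prove \eqref{halving intro}, we compare $u_n$ with the function that is tent-shaped on $[a,b]$ and equal to $K$ everywhere else. This function is only lower semicontinuous, but that is all a supersolution needs to be.

A second simplification is to extend the data by $K$ to all of $\H$ at the outset. The families whose suprema define $Q(f)$ and $u_n$ are then stable under left translations, up to a small additive constant, so these suprema are automatically continuous. As a result, Perron's method needs no semicontinuous envelopes, $Q(f)$ itself is the boundary barrier, and uniform convergence follows from Dini's theorem. The distance barriers and the composition lemma of \cite{KLZ} are not needed, nor is the separate proof of equicontinuity.

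Let us indicate which ideas come from earlier work. Our comparison argument is that of \cite[Theorem 3.5]{KLZ}, written without coordinates; the right invariant penalization and the shortening of the horizontal vector are both taken from there. That paper also uses left translations, to prove equicontinuity, and it contains the observation that h-quasiconvex functions are subsolutions. Existence is proved, as in \cite{KLZ}, by Ishii's version of Perron's method \cite{I,CIL}. Bounding a subsolution along a single curve is in the spirit of the suboptimality principle of control theory \cite{BCD}, and a different Euclidean scheme that works one line at a time is studied in \cite{AO}. To our knowledge, the segment barrier, the estimate \eqref{halving intro} and the resulting error bound in Proposition \ref{prop rate} are new for this scheme. No result from these references is used in the proofs.

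\subsection{Notations}
The domain $\Omega$ and the constant $K$ are fixed throughout. We write $|\cdot|$ for the Euclidean norm of $\R^3$ and $B_r(p)$ for open Euclidean balls. For $h\in\H_0$ and $s,t\in\R$ we have $(sh)\cdot(th)=(s+t)h$, and for $\varphi$ of class $C^1$,
\[
\frac{d}{dt}\Big|_{t=0}\varphi(p\cdot th)=\la\nabla_H\varphi(p),h\ra .
\]
Functions in $C(\Oba)$ satisfying \eqref{data} are always extended by $K$. They are thus identified with the elements of
\[
C_K=\{f\in C(\H):\ f\le K\text{ in $\H$},\ f=K\text{ in $\H\setminus\Omega$}\}.
\]

Section \ref{sec:qc} shows that $Q(f)\in C_K$. Section \ref{sec:hj} treats the well-posedness of one step of the scheme. In Section \ref{sec:iteration} we construct the segment barrier and prove Theorem \ref{thm main}.

\section{H-quasiconvex functions}\label{sec:qc}

\subsection{Definition and basic properties}

\begin{defi}[H-convexity and h-quasiconvexity]
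A set $E\subset\H$ is h-convex if it contains every horizontal segment whose endpoints belong to $E$. A function $w:E\to\R$ on such a set is h-quasiconvex if
\[
w\le\max\{w(a),w(b)\}\quad\text{on $[a,b]$}
\]
for every horizontal segment $[a,b]\subset E$.
\end{defi}

This property is preserved under finite-valued suprema and addition of constants. It is also preserved under left translations, since these map horizontal segments to horizontal segments.

Given $f\in C_K$, a function $w:\H\to\R$ and $\eta\in\H$, we set
\[
\omega_f(\eta)=\sup_{p\in\H}|f(\eta\cdot p)-f(p)|,\qquad w_\eta(p)=w(\eta\cdot p)-\omega_f(\eta).
\]
Note that $\omega_f(\eta^{-1})=\omega_f(\eta)$, and that $w\le f$ implies $w_\eta\le f$. Since $f-K$ is continuous with compact support, $\omega_f(\eta)\to0$ as $\eta\to0$.

\begin{lem}[Continuity by translation]\label{lem translation}
Let $f\in C_K$, and let $\F$ be a nonempty family of functions $w:\H\to\R$ with $w\le f$. Assume that $w_\eta\in\F$ for all $w\in\F$ and $\eta\in\H$. Then $W=\sup_{w\in\F}w$ is continuous in $\H$.
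\end{lem}

\begin{proof}
Taking the supremum over $w$ in $w_\eta\le W$ gives $W(\eta\cdot p)\le W(p)+\omega_f(\eta)$ for all $p,\eta\in\H$. Hence $|W(q)-W(p)|\le\omega_f(q\cdot p^{-1})$ for all $p,q\in\H$.
\end{proof}

\subsection{H-quasiconvex envelope}
For $f\in C_K$, the envelope $Q(f)$ is defined in $\Omega$ as the supremum of all h-quasiconvex functions $w:\Omega\to\R$ with $w\le f$. The constant $\min f$ is one of them, so $Q(f)$ is real-valued and h-quasiconvex in $\Omega$. We set $Q(f)=K$ in $\H\setminus\Omega$.

\begin{prop}[Continuity of the envelope]\label{prop envelope}
Let $f\in C_K$. Then $Q(f)$ is h-quasiconvex in $\H$ and belongs to $C_K$.
\end{prop}

\begin{proof}
A horizontal segment either lies in $\Omega$ or, by the h-convexity of $\Omega$, has an endpoint outside $\Omega$, where $Q(f)$ takes its maximal value $K$. Hence $Q(f)$ is h-quasiconvex in $\H$. Any h-quasiconvex function $w\le f$ on $\H$ satisfies $w\le Q(f)$, both inside and outside $\Omega$. Thus $Q(f)$ is the supremum of the family of all such $w$, and Lemma \ref{lem translation} applies to this family.
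\end{proof}

\section{Nonlocal Hamilton-Jacobi equation}\label{sec:hj}

In this section we fix $f\in C_K$ and study one step of the scheme,
\beq\label{hj}
u+H(p,u,\nabla_Hu)=f\quad\text{in $\Omega$}.
\eeq

\subsection{Definition and basic properties of solutions}
For $p\in\Omega$, let
\[
\begin{aligned}
S_p(u)&=\{h\in\H_0:\ p\cdot h\in\Omega,\ u(p\cdot h)<u(p)\},\\
\hat S_p(u)&=\{h\in\H_0:\ p\cdot h\in\Omega,\ u(p\cdot h)\le u(p)\}.
\end{aligned}
\]
Observe that $0\in\hat S_p(u)$. The following is \cite[Definitions 3.1 and 3.2]{KLZ}, written in terms of the vector $h$ instead of the point $p\cdot h$.

\begin{defi}[Viscosity solutions]\label{def sol}
A locally bounded upper semicontinuous function $u$ on $\Omega$ is a subsolution of \eqref{hj} if
\beq\label{sub}
u(p)+\sup_{h\in S_p(u)}\la\nabla_H\varphi(p),h\ra\le f(p)
\eeq
whenever $\varphi\in C^1(\Omega)$ and $u-\varphi$ has a maximum at $p\in\Omega$. The supremum is read as $0$ when $\nabla_H\varphi(p)=0$. A locally bounded lower semicontinuous function $v$ on $\Omega$ is a supersolution of \eqref{hj} if
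\beq\label{super}
v(p)+\sup_{h\in\hat S_p(v)}\la\nabla_H\varphi(p),h\ra\ge f(p)
\eeq
whenever $\varphi\in C^1(\Omega)$ and $v-\varphi$ has a minimum at $p\in\Omega$. A solution is a function with both properties.
\end{defi}

The supremum in \eqref{sub} is never negative. Indeed, if $\zeta=\nabla_H\varphi(p)\ne0$, then $-t\zeta\in S_p(u)$ for all small $t>0$, so the supremum is at least $-t|\zeta|^2$ for all such $t$. Moreover, if $u\in C_K$, then $u(p\cdot h)<u(p)$ already forces $p\cdot h\in\Omega$. For $u\in C_K$, condition \eqref{sub} is therefore equivalent to
\beq\label{sub2}
\begin{gathered}
u(p)\le f(p),\quad\text{and}\\
u(p)+\la\nabla_H\varphi(p),h\ra\le f(p)\quad\text{for all $h\in\H_0$ with $u(p\cdot h)<u(p)$.}
\end{gathered}
\eeq

\subsection{Comparison principle}
We allow the supersolution to be discontinuous, as this is needed in Section \ref{sec:iteration}.

\begin{thm}[Comparison principle]\label{thm comp}
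Let $u\in C_K$ be a subsolution of \eqref{hj}. Let $v:\H\to\R$ be a bounded lower semicontinuous function that equals $K$ in $\H\setminus\Omega$ and is a supersolution of \eqref{hj}. Then $u\le v$.
\end{thm}

\begin{proof}
Suppose that $u-v$ takes a value $\sigma>0$. For $\vep>0$, consider the upper semicontinuous function
\[
\Phi(p,q)=u(p)-v(q)-\frac{|p\cdot q^{-1}|^2}{\vep},\qquad p,q\in\H.
\]
On the nonempty closed set $\{\Phi\ge\sigma\}$, the point $q$ lies in the compact subset $\{v\le K-\sigma\}$ of $\Omega$, and $|p\cdot q^{-1}|^2\le\vep(K-\inf v)$. Hence $\Phi$ attains its maximum at some $(p,q)$, and we can fix $\vep$ so small that
\beq\label{comp1}
p,q\in\Omega,\qquad f(p)-f(q)<\sigma\le u(p)-v(q).
\eeq
Let $\varphi_1(\xi)=|\xi\cdot q^{-1}|^2/\vep$ and $\varphi_2(\xi)=-|p\cdot\xi^{-1}|^2/\vep$. Then $u-\varphi_1$ has a maximum at $p$, and $v-\varphi_2$ has a minimum at $q$.

Take any $h\in\hat S_q(v)$ and put $\mu(t)=|p\cdot th\cdot q^{-1}|^2/\vep$. Since $\varphi_1(p\cdot th)=\mu(t)$ and $\varphi_2(q\cdot th)=-\mu(-t)$, we have
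\[
\la\nabla_H\varphi_1(p),h\ra=\la\nabla_H\varphi_2(q),h\ra=\mu'(0).
\]
We claim that $\mu'(0)\le f(p)-u(p)$. If $\mu'(0)\le0$, this follows from the first part of \eqref{sub2}. If $\mu'(0)>0$, the inequality $\Phi(p\cdot(1-t)h,\,q\cdot h)\le\Phi(p,q)$ gives, for small $t>0$,
\[
u(p\cdot(1-t)h)-u(p)\le v(q\cdot h)-v(q)+\mu(-t)-\mu(0)<0.
\]
Then $(1-t)\mu'(0)\le f(p)-u(p)$ by \eqref{sub2}, and the claim follows as $t\to0$.

Combining the claim with \eqref{super}, we obtain
\[
f(q)-v(q)\le\sup_{h\in\hat S_q(v)}\la\nabla_H\varphi_2(q),h\ra\le f(p)-u(p),
\]
which contradicts \eqref{comp1}.
\end{proof}

\subsection{Existence of solutions}

\begin{thm}[Existence and uniqueness]\label{thm exist}
Equation \eqref{hj} has a unique solution $u\in C_K$. It satisfies $Q(f)\le u\le f$.
\end{thm}

\begin{proof}
Uniqueness follows from Theorem \ref{thm comp}. For existence, let $\A$ be the family of all $w\in C(\H)$ with $w\le f$ such that
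\beq\label{class}
w(q)+\la\nabla_H\psi(q),h\ra\le f(q)
\eeq
whenever $q\in\H$, $h\in\H_0$, $w(q\cdot h)<w(q)$, and $w-\psi$ has a local maximum at $q$ for a function $\psi$ of class $C^1$ near $q$. Set $u=\sup_{w\in\A}w$.

\smallskip
\emph{Step 1. We have $Q(f)\le u\le f$ and $u\in C_K$.}
Let $w=Q(f)$, which is continuous and h-quasiconvex in $\H$ by Proposition \ref{prop envelope}, and let $q,h,\psi$ be as above. For $t>0$, the point $q$ lies on the horizontal segment from $q\cdot(-th)$ to $q\cdot h$. Since $w(q\cdot h)<w(q)$, we must have $w(q\cdot(-th))\ge w(q)$. Hence $\psi(q\cdot(-th))\ge\psi(q)$ for small $t>0$, and so $\la\nabla_H\psi(q),h\ra\le0$. This shows that $Q(f)\in\A$, and thus $Q(f)\le u\le f$.

If $w\in\A$ and $\eta\in\H$, then $w_\eta\in\A$. Indeed, by the left invariance of $\nabla_H$, the function $w_\eta$ satisfies \eqref{class} with right hand side $f(\eta\cdot q)-\omega_f(\eta)$, which is at most $f(q)$. By Lemma \ref{lem translation}, $u$ is continuous. Since $Q(f)$ and $f$ belong to $C_K$, so does $u$.

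\smallskip
\emph{Step 2. The function $u$ belongs to $\A$, and hence is a subsolution by \eqref{sub2}.}
Let $u(q\cdot h)<u(q)$, and let $u-\psi$ have a local maximum at $q$. After adding $|\cdot-q|^2$ to $\psi$, we may assume that $q$ is the only maximizer in a closed ball $B$ centered at $q$. Choose $w_j\in\A$ with $w_j(q)\to u(q)$, and let $q_j$ maximize $w_j-\psi$ over $B$. From
\[
(w_j-\psi)(q)\le(w_j-\psi)(q_j)\le(u-\psi)(q_j)\le(u-\psi)(q)
\]
we get $q_j\to q$ and $w_j(q_j)\to u(q)$. As $u$ is continuous, $w_j(q_j\cdot h)\le u(q_j\cdot h)<w_j(q_j)$ for large $j$. Thus \eqref{class} holds for $w_j$ at $q_j$, and letting $j\to\infty$ gives \eqref{class} for $u$ at $q$.

\smallskip
\emph{Step 3. The function $u$ is a supersolution.}
Suppose that $u-\varphi$ has a minimum at $p\in\Omega$ and that \eqref{super} fails there. Taking $h=0$ shows that $u(p)<f(p)\le K$. After subtracting $|\cdot-p|^2$ and a constant from $\varphi$, we may assume that $\varphi(p)=u(p)$ and $\varphi<u$ in $\Omega\setminus\{p\}$.

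There is $r>0$ with $\overline{B_r(p)}\subset\Omega$ such that, for all $q\in B_r(p)$ and $h\in\H_0$,
\beq\label{bump}
u(q\cdot h)\le\varphi(q)+r\quad\Longrightarrow\quad\varphi(q)+r+\la\nabla_H\varphi(q),h\ra\le f(q).
\eeq
Otherwise, \eqref{bump} fails for some $r_j\to0$, $q_j\to p$ and $h_j\in\H_0$. Since $u(p)<K$, the points $q_j\cdot h_j$ lie in the bounded set $\Omega$ for large $j$, so a subsequence of $h_j$ converges to some $h\in\H_0$. In the limit, $u(p\cdot h)\le u(p)<K$, so that $h\in\hat S_p(u)$, and $u(p)+\la\nabla_H\varphi(p),h\ra\ge f(p)$. This contradicts the failure of \eqref{super}.

Choose $0<\delta\le r$ with $\varphi+\delta<u$ on $\partial B_r(p)$. Define $w=\max\{u,\varphi+\delta\}$ in $B_r(p)$ and $w=u$ elsewhere. Then $w$ is continuous and $w\ge u$. We check that $w\in\A$.

At a point $q$ with $w(q)=u(q)$, we have $w(q)\le f(q)$, and any $h,\psi$ admissible for $w$ in \eqref{class} are also admissible for $u$. So \eqref{class} follows from Step 2. At a point $q$ with $w(q)>u(q)$, we have $w=\varphi+\delta$ near $q$, so every admissible $\psi$ satisfies $\nabla_H\psi(q)=\nabla_H\varphi(q)$. Moreover, \eqref{bump} applies to every $h$ with $w(q\cdot h)\le w(q)$. This gives \eqref{class} and, for $h=0$, also $w(q)\le f(q)$.

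Thus $w\in\A$ and $w(p)>u(p)$, contrary to the definition of $u$.
\end{proof}

\section{H-quasiconvex envelope via PDE-based iteration}\label{sec:iteration}

We now come to the key estimate.

\begin{lem}[Halving on horizontal segments]\label{lem halving}
Let $f\in C_K$, and let $u\in C_K$ be the solution of \eqref{hj}. For a horizontal segment $[a,b]\subset\Omega$, put $M=\max\{f(a),f(b)\}$ and $N=\max_{[a,b]}f$. Then
\[
\max_{[a,b]}u\le\frac{M+N}{2}.
\]
\end{lem}

\begin{proof}
Since $u\le f$, we may assume that $a\ne b$. Write $b=a\cdot h$ with $h\in\H_0$, and define
\[
v(p)=
\begin{cases}
M+(N-M)\min\{t,1-t\}&\text{if $p=a\cdot th$ with $0\le t\le1$,}\\
K&\text{if $p\notin[a,b]$.}
\end{cases}
\]
Since $M\le N\le K$, the function $v$ is lower semicontinuous. Its maximum on $[a,b]$ is $(M+N)/2$. By Theorem \ref{thm comp}, it suffices to show that $v$ is a supersolution.

Let $v-\varphi$ have a minimum at $p\in\Omega$. If $p\notin[a,b]$ or $p\in\{a,b\}$, then $v(p)\ge f(p)$, and \eqref{super} holds because $0\in\hat S_p(v)$. Otherwise, exchanging $a$ and $b$ if necessary, we have $p=a\cdot th$ with $0<t\le1/2$. For $0\le s<t$, minimality gives
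\[
\varphi(a\cdot th)-\varphi(a\cdot sh)\ge v(a\cdot th)-v(a\cdot sh)=(N-M)(t-s).
\]
Hence $\la\nabla_H\varphi(p),h\ra\ge N-M$. The far endpoint $b=p\cdot(1-t)h$ satisfies $v(b)=M\le v(p)$, so $(1-t)h\in\hat S_p(v)$. Finally,
\[
v(p)+\la\nabla_H\varphi(p),(1-t)h\ra\ge M+(N-M)t+(N-M)(1-t)=N\ge f(p),
\]
which proves \eqref{super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Applying Theorem \ref{thm exist} repeatedly, we obtain the unique solutions $u_n\in C_K$, and $Q(u_{n-1})\le u_n\le u_{n-1}$. If $Q(f)\le u_{n-1}$, then $Q(f)\le Q(u_{n-1})\le u_n$, because $Q(f)$ is h-quasiconvex. By induction, $u_n$ decreases pointwise to a function $u$ with $Q(f)\le u\le f$.

Let $[a,b]\subset\Omega$ be a horizontal segment. The numbers $\max_{[a,b]}u_n$ decrease to a finite limit $L$. Lemma \ref{lem halving}, with $u_{n-1}$ in place of $f$, gives \eqref{halving intro}. Letting $n\to\infty$ there, we get
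\[
L\le\frac12L+\frac12\max\{u(a),u(b)\}.
\]
Therefore $u\le L\le\max\{u(a),u(b)\}$ on $[a,b]$. So $u$ is h-quasiconvex in $\Omega$, and hence $u=Q(f)$. The limit is continuous by Proposition \ref{prop envelope}, and Dini's theorem shows that the convergence is uniform on the compact set $\Oba$.
\end{proof}

The proof of Theorem \ref{thm main} is now complete. As a by-product, Lemma \ref{lem halving} lets us compare the scheme with the direct convexification operator considered in \cite{KLZ},
\[
T[f](p)=\inf\big\{\max\{f(a),f(b)\}:\ p\in[a,b]\subset\Omega,\ \text{$[a,b]$ horizontal}\big\}.
\]

\begin{prop}[Error estimate]\label{prop rate}
In the setting of Theorem \ref{thm main}, for all integers $n,m\ge0$ we have
\[
Q(f)\le u_n\le T^m[f]+c_{n,m}\quad\text{in $\Omega$},\qquad\text{where}\quad
c_{n,m}=\frac{K-\min f}{2^n}\sum_{0\le j<m}\binom nj .
\]
In particular, if $T^m[f]=Q(f)$ for some $m\ge1$, then $\max_{\Oba}|u_n-Q(f)|=O(n^{m-1}2^{-n})$.
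\end{prop}

\begin{proof}
The lower bound was shown above, and the upper bound for $m=0$ is $u_n\le f$. For $m\ge1$, the upper bound follows from the definition of $T$ once we know that
\beq\label{rate}
\max_{[a,b]}u_n\le\max\{T^{m-1}[f](a),\,T^{m-1}[f](b)\}+c_{n,m}
\eeq
for all horizontal segments $[a,b]\subset\Omega$. We prove \eqref{rate} for all $m\ge1$ by induction on $n$. It holds for $n=0$, since $f\le K$ and $T^{m-1}[f]\ge\min f$. Assume it for $n-1$. Then also $u_{n-1}\le T^{m-1}[f]+c_{n-1,m-1}$ in $\Omega$. Inserting both bounds into \eqref{halving intro} gives \eqref{rate} with the constant $\frac12(c_{n-1,m}+c_{n-1,m-1})$, which equals $c_{n,m}$ by Pascal's rule.
\end{proof}

\begin{rmk}[Carnot groups]
The explicit form of the group law was never used. We needed only its smoothness and the fact that $t\mapsto th$ is a one-parameter subgroup for $h\in\H_0$. The statements and proofs therefore carry over unchanged to every Carnot group in exponential coordinates, with $\H_0$ replaced by the first layer.
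\end{rmk}

\end{document}
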